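\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\darg}{darg}
\renewcommand{\Re}{\operatorname{Re}}

\title{Mahler measures of elliptic modular surfaces and root systems of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the reciprocal tempered pairs of functions with torsion divisors on the universal elliptic curves $E_1(N)$. They correspond to the root systems $A_1\times A_1$, $A_2$, $B_2$ and $G_2$. It follows that $E_1(N)$ has a model of the kind sought by Brunault and Neururer exactly when $N\in\{4,6,8,12\}$. The systems $B_2$ and $G_2$ give two infinite families of three-variable polynomials, and we evaluate all their Mahler measures. The second family involves weight $3$ newforms without complex multiplication.
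\end{abstract}

\maketitle

\section{Introduction}

The Mahler measure $m(P)$ of a nonzero Laurent polynomial in $n$ variables is the mean of $\log|P|$ over the unit torus $\T^n$. Deninger \cite{De} interpreted it as a regulator, and Boyd \cite{Bo} conjectured that in many two-variable families it is a rational multiple of $L'(E,0)$ for an elliptic curve $E$. These polynomials are \emph{tempered} in the sense of Rodriguez Villegas \cite{RV}: the symbol $\{X,Y\}$ of the coordinates extends to the complete curve.

In three variables, Bertin \cite{Be} evaluated Mahler measures of K3 surfaces in terms of newforms of weight $3$; see \cite{Sa,Zh} for further identities. The newforms in these formulas have complex multiplication. Brunault and Neururer \cite{BN} found another approach, for a polynomial $P(X,Y,Z)$ whose zero locus is birational to an elliptic modular surface $E$, fibred by $Z$. It rests on three conditions.
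\begin{enumerate}
\item The horizontal zeros and poles of $X$ and $Y$ are torsion sections, and $\{X,Y\}$ extends to a class in $H^2_{\mathcal M}(E,\Q(2))$.
\item The coordinate $Z$ is a modular unit.
\item On the Deninger cycle $D_P=\{P=0,\ |X|=|Y|=1,\ |Z|>1\}$ the function $Z$ is real, and it ranges over an interval joining two cusps.
\end{enumerate}
In (3) it is understood that $D_P$ is two-dimensional. They obtained six identities, and reported that their search failed for $\Gamma_1(7)$. This leaves two questions: which surfaces have such models, and which $L$-values arise from them?

Let $E_1(N)$, $N\geq 4$, be the universal elliptic curve over $Y_1(N)$. Our first result answers the first question for these surfaces.

\begin{thm}\label{thm:levels}
The surface $E_1(N)$ has a model $P\in\C[X^{\pm1},Y^{\pm1},Z]$ satisfying (1), (2) and (3) if and only if $N\in\{4,6,8,12\}$.
\end{thm}

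These are the numbers of roots of $A_1\times A_1$, $A_2$, $B_2$ and $G_2$. Theorem \ref{thm:roots} explains this: at any level, the orders of vanishing of a reciprocal tempered pair $(X,Y)$ form a root system of rank two, up to scaling. The pairs used in \cite{BN} have type $A_1\times A_1$ or $A_2$. For $B_2$ and $G_2$ the long and short roots can be scaled independently, which leads to infinite families.

To write them down, consider the following surfaces and rational functions:
\begin{align}
N=8:&\quad x+\frac1x+y+\frac1y=2-Z-\frac1Z, & \beta(x)&=\frac{Zx+1}{x+Z},\label{S8}\\
N=12:&\quad x+\frac1x+y+\frac1y+xy+\frac1{xy}+3=\Bigl(Z+\frac1Z-1\Bigr)^2, & \beta(x)&=\frac{Zx+1}{x+Z}\cdot\frac{Z^2x-1}{Z^2-x}.\label{S12}
\end{align}
For integers $a,b\geq0$, not both zero, put
\begin{equation}\label{XY}
X=x^a\beta(x)^b,\qquad Y=y^a\beta(y)^b,
\end{equation}
and let $P_{N,a,b}$ be the minimal polynomial of $Z$ over $\Q(X,Y)$. With $\eta_k=\eta(k\tau)$, define the weight $3$ cusp forms
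\[
f_8=\eta_1^2\eta_2\eta_4\eta_8^2,\qquad f_{12}=\eta_2^3\eta_6^3,\qquad g_{12}=\Bigl(\frac{\eta_1\eta_4\eta_6^4}{\eta_2\eta_3\eta_{12}}\Bigr)^2 .
\]

\begin{thm}\label{thm:main}
The polynomial $P_{N,a,b}$ lies in $\Z[X^{\pm1},Y^{\pm1},Z]$ and is a model of $E_1(N)$ satisfying (1), (2) and (3). Its Mahler measure is given by
\begin{align*}
\Gamma_1(8):~& m(P_{8,a,b})=4(a^2+2b^2)\,L'(f_8,0)+14ab\,\frac{\zeta(3)}{\pi^2},\\
\Gamma_1(12):~& m(P_{12,a,b})=3(a^2+3b^2)\,L'(g_{12},0)+3ab\Bigl(L'(f_{12},0)+\frac{7\zeta(3)}{2\pi^2}\Bigr).
\end{align*}
\end{thm}

For $N=8$, the case $(a,b)=(1,0)$ is Bertin's formula and $(0,1)$ is the second identity of \cite{BN}. To our knowledge the identities with $ab\neq0$, and all those of level $12$, are new. The simplest one is
\[
m\Bigl((1+X+Y)\Bigl(1+\frac1X+\frac1Y\Bigr)-\Bigl(Z+\frac1Z-1\Bigr)^2\Bigr)=3L'(g_{12},0).
\]
The surface $E_1(12)$ has geometric genus $3$, so it is not a K3 surface. The form $g_{12}$ is a linear combination of the two newforms in $S_3(\Gamma_0(12),\chi_{-4})$, which do not have complex multiplication. Our results use the modular parametrisation throughout, and they do not settle Boyd's conjectures, for which see \cite{Ro}.

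The classification is proved in \S\ref{sec:pairs}. In \S\ref{sec:surfaces} we parametrise \eqref{S8} and \eqref{S12} and check conditions (1) and (2). The main difficulty is condition (3), since the degree of $P_{N,a,b}$ in $Z$ is unbounded; it is treated in \S\ref{sec:cycle}. In \S\ref{sec:calc} we compute the Mahler measures with the change of variables of Rogers and Zudilin \cite{RZ}. This is also the idea behind Brunault's regulator formula \cite{Br} used in \cite{BN}, but here we apply it directly. Theorem \ref{thm:levels} is deduced in \S\ref{sec:levels}.

\section{Tempered pairs}\label{sec:pairs}

The fibre of $E_1(N)$ over $\tau$ is $\C/(\Z+\tau\Z)$, and the torsion sections are $z=k/N$ with $k\in\Z/N\Z$. Let $X,Y$ be rational functions on $E_1(N)$ whose horizontal divisors are supported on these sections, and put
\[
d(k)=(\ord_kX,\ord_kY)\in\Z^2.
\]
We call $(X,Y)$ a \emph{tempered pair} if the vectors $d(k)$ span $\Q^2$ and if, whenever $d(k)\neq0$, the monomials $X^rY^s$ of order zero along the section $k$ are constant on it. The last property follows from (1). The pair is \emph{reciprocal} if $N$ is even and $d(k+N/2)=-d(k)$ for all $k$.

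\begin{lem}\label{lem:form}
For a tempered pair, the form $\omega=\dlog X\wedge\dlog Y$ equals $G(\tau)\,dz\wedge d\tau$ for a function $G$ of $\tau$ alone. If there is a $c$ with $d(c-k)=-d(k)$ for all $k$, then $\omega=0$.
\end{lem}

\begin{proof}
The coefficient of $dz\wedge d\tau$ is elliptic in $z$. The residue of $\omega$ along a section is $\dlog$ of the tame symbol, which is zero. So the coefficient has no poles and is independent of $z$.

For the second claim let $\iota(z)=c/N-z$. The functions $u=X\cdot\iota^*X$ and $v=Y\cdot\iota^*Y$ depend only on $\tau$. If $X^rY^s$ has order zero along a section $k$ with $d(k)\neq0$, then $u^rv^s$ is the product of its values on the sections $k$ and $c-k$, hence constant. Since the $d(k)$ span, $u$ and $v$ are constant. Thus $\iota^*\omega=\omega$, whereas the first claim gives $\iota^*\omega=-\omega$.
\end{proof}

We use the odd theta function
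\[
\theta(z)=\sin(\pi z)\prod_{n\geq1}(1-q^ne^{2\pi iz})(1-q^ne^{-2\pi iz}),\qquad q=e^{2\pi i\tau},
\]
which satisfies $\theta(z+1)=-\theta(z)$ and $\theta(z+\tau)=-e^{-\pi i\tau-2\pi iz}\theta(z)$. The next lemma comes from the known independence of the Siegel units $g_{0,k}$ (compare \cite{St}); we include the argument.

\begin{lem}\label{lem:odd}
For a reciprocal tempered pair we have
\begin{equation}\label{odd}
d(k)\wedge\bigl(d(k+j)+d(k-j)\bigr)=0\qquad(j,k\in\Z/N\Z).
\end{equation}
\end{lem}

\begin{proof}
Assume $d(k)\ne0$, and let $F$ be the monomial in $X,Y$ whose order along each section $l$ is $n_l=d(k)\wedge d(l)$. Then $F=u(\tau)\prod_{l=0}^{N-1}\theta(z-l/N)^{n_l}$. It is constant on the sections $k$ and $k+N/2$. As $n_{l+N/2}=-n_l$, the ratio of these two constants is
\[
\pm\prod_{n_l\neq0}\theta\bigl((k-l)/N\bigr)^{2n_l}.
\]
Put $\hat n(r)=\sum_ln_l\cos(2\pi r(k-l)/N)$. Expanding the logarithm of the product in powers of $q$ gives $\sum_{r\mid s}\hat n(r)/r=0$ for all $s\geq1$. Hence $\hat n=0$, which says that $j\mapsto n_{k+j}$ is odd.
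\end{proof}

\begin{thm}\label{thm:roots}
Let $(X,Y)$ be a reciprocal tempered pair on $E_1(N)$. There are $m\in\{2,3,4,6\}$ and $k_0,j\in\Z/N\Z$ with the following properties.
\begin{itemize}
\item The support of $d$ is $k_0+\Z j$, and the order of $j$ is an odd multiple of $2m$.
\item The vectors $e_i=d(k_0+ij)$ depend only on $i$ modulo $2m$.
\item After the $e_i$ of odd index are multiplied by a common positive rational number, $e_0,\dots,e_{2m-1}$ are the roots, in cyclic order, of a system of type $A_1\times A_1$, $A_2$, $B_2$ or $G_2$ respectively.
\end{itemize}
In particular $4\mid N$ or $6\mid N$.
\end{thm}

\begin{proof}
The group of periods of $d$ does not contain $N/2$, so it has odd order. We pass to the quotient by this group. It is cyclic, with a unique element $h$ of order two. Let $S$ be the support of $d$ in the quotient.

Suppose that $d(k)$ and $d(k+j)$ are linearly independent, and put $e_i=d(k+ij)$. By \eqref{odd} and induction,
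\begin{equation}\label{hill}
e_i\wedge e_{i+1}=e_0\wedge e_1\neq0,\qquad e_{i-1}+e_{i+1}=\lambda_ie_i\quad(\lambda_i\in\Q).
\end{equation}

We first show that if $k,k'\in S$ and $d(k),d(k')$ are parallel, then $k'\in\{k,k+h\}$. The function $L(l)=d(k)\wedge d(l)$ is odd about both $k$ and $k'$, so it is invariant under the group $C$ generated by $2(k-k')$. Since $L\neq0$ and $L(l+h)=-L(l)$, the group $C$ has odd order. Choose $l$ with $L(l)\neq0$, and let $j\in C$. If $d(l)$ and $d(l+j)$ were independent, then wedging \eqref{hill} for the sequence $d(l+ij)$ with $d(k)$ would give $\lambda_i=2$ for all $i$. This periodic sequence would then be a nonconstant arithmetic progression, which is absurd. So they are parallel, and $d(l)\wedge d(\cdot)$ has period $2j$. As $2C=C$, two independent coordinates of $d$ are $C$-invariant. Hence $C=0$, as required.

Together with \eqref{odd}, this shows that $2k-l\in S$ for all $k,l\in S$. Translate so that $0\in S$, and let $S'$ be the cyclic group generated by $S$. Then $S$ is a union of cosets of $2S'$ which contains $0$ and generates $S'$. Since $2S'$ has index at most two, $S=S'$. Write $|S|=2m$, so that $m\geq2$. Let $j$ be a generator and put $e_i=d(ij)$. Then \eqref{hill} holds, and \eqref{odd} gives
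\[
0=e_i\wedge(e_{i+2}+e_{i-2})=(\lambda_{i+1}-\lambda_{i-1})\,e_0\wedge e_1 .
\]
The recurrence therefore has period two, and there is a matrix $M\in\mathrm{SL}_2(\Q)$ with $Me_i=e_{i+2}$ for all $i$. It has order $m$ and trace $\lambda_0\lambda_1-2$. Thus $m=2,3,4,6$ and correspondingly $\lambda_0\lambda_1=0,1,2,3$.

Recall that $e_{i+m}=-e_i$. This forces $\lambda_0=\lambda_1=0$ when $m=2$ and $\lambda_0=\lambda_1=1$ when $m=3$. For $m=4,6$, replacing $j$ by $(m+1)j$ changes the sign of both $\lambda_i$, so we may take them positive. Rescaling the vectors of odd index then gives $(\lambda_0,\lambda_1)=(1,2)$ or $(1,3)$. These are the relations between consecutive roots in the four root systems.
\end{proof}

The pairs \eqref{XY} realise all four types and all scaling factors; see \eqref{orders} below.

\section{The elliptic modular surfaces $E_1(8)$ and $E_1(12)$}\label{sec:surfaces}

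In the next three sections $N$ is $8$ or $12$. We put $(\varepsilon,\nu)=(1,2)$ if $N=8$ and $(\varepsilon,\nu)=(-1,1)$ if $N=12$. The function $T(z)=\theta(z)/\theta(z+\frac12)$ is odd and satisfies $T(z+\frac12)=-1/T(z)$, $T(z+\tau)=-T(z)$ and $T(\frac14)=1$. Define
\[
w(z)=\varepsilon\,T\Bigl(z-\frac1N\Bigr)T\Bigl(z+\frac1N\Bigr),\qquad w_j(z)=w\Bigl(z-\frac jN\Bigr),\qquad Z=T\Bigl(\frac1N\Bigr)^{-\nu},\qquad\rho=-\frac1Z .
\]
Then $w$ is an even elliptic function of degree two with zeros $\pm1/N$, and $w_{j+N/2}=1/w_j$. Directly from the definition,
\begin{equation}\label{values}
\begin{aligned}
N=8:&\quad w(0)=\rho,\quad w(\tfrac14)=1,\\
N=12:&\quad w(0)=\rho^2,\quad w(\tfrac16)=\rho,\quad w(\tfrac14)=-1.
\end{aligned}
\end{equation}
Since $w$ is determined by its divisor and its value at $\frac14$, it is a function on $E_1(N)$. By \eqref{values}, $Z$ is a modular unit on $Y_1(N)$.

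Up to a constant, $Z$ is the quotient of Siegel units $(g_{0,N/2-1}/g_{0,1})^\nu$. At a cusp with denominator $c$, the unit $g_{0,k}$ has order $\frac12B_2(\{kc/N\})$ times the width \cite{KL}. If $\gcd(c,N)>1$ then $(N/2-1)c\equiv\pm c \pmod N$, so $Z$ has order zero. At the two remaining cusps it has order $\pm\frac{\nu N}2(\frac14-\frac1N)=\pm1$. So $Z$ is a Hauptmodul.

The function $\beta$ is the product of the factors $(x-r)/(1-rx)$ for $r=\rho$ if $N=8$, and for $r=\rho,\rho^2$ if $N=12$. In particular it is a Blaschke product when $Z$ is real and $|Z|>1$.

\begin{lem}\label{lem:param}
We have $w_{j-1}w_{j+1}=-\varepsilon\beta(w_j)$, and if $N=12$ also $w_{j-2}w_{j+2}=w_j$. The functions $x=w_0$ and $y=w_{N/2-2}$ satisfy \eqref{S8}, respectively \eqref{S12}.
\end{lem}

\begin{proof}
Take $j=0$. In each of the first two identities, both sides have the same divisor by \eqref{values}. In the first, both sides tend to $-\varepsilon$ as $z\to\frac14$. In the second, both equal $\rho^2$ at $z=0$. Next, the sum of the $w_j$ over even $j$ modulo $N$ descends to the quotient of the fibre by $2/N$, where it has at most one simple pole. It is therefore constant in $z$, and its value at $z=0$ gives the equation of the surface.
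\end{proof}

From now on $X$ and $Y$ are the functions \eqref{XY}.

\begin{lem}\label{lem:tempered}
The pair $(X,Y)$ is reciprocal and tempered, and satisfies (1). It maps each fibre of $E_1(N)$ birationally onto its image.
\end{lem}

\begin{proof}
For even $j$ put $X_j=w_j^a\beta(w_j)^b$. By Lemma \ref{lem:param} these are $N/2$ distinct monomials in $X$ and $Y$, and
\begin{equation}\label{orders}
\ord_kX_j=s_k\cos\bigl(2\pi(j-k)/N\bigr),\qquad s_k=\begin{cases}a/\cos(2\pi/N)&k\text{ odd},\\ 2b&k\text{ even}.\end{cases}
\end{equation}
The reflection $z\mapsto2k/N-z$ sends $X_j$ to $X_{2k-j}$. For $j\not\equiv k\pmod{N/2}$ it inverts the nontrivial monomial $X_j/X_{2k-j}$, which is therefore $\pm1$ on the section $k$. So all tame symbols are roots of unity. There are no vertical zeros or poles over $Y_1(N)$, and the first assertion follows.

Let $r$ be the degree of the map from a fibre to the normalisation of its image. By \eqref{orders}, the nonzero vectors $d(k)$ lie on distinct rays, so the map is totally ramified at the corresponding points. If there are $n$ of them, the Riemann--Hurwitz formula gives $n(r-1)\leq2r$. As $n\in\{4,6,8,12\}$, either $r=1$ or $(n,r)=(4,2)$. In the second case the four points would be the fixed points of an involution and would differ by $2$-torsion. This is false, since they form a coset of the group generated by $\frac14$.
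\end{proof}

\begin{lem}\label{lem:nonzero}
The form $\omega_{a,b}=\dlog X\wedge\dlog Y$ has no zero on a fibre where $Z$ is real and $Z>1$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:form} it is enough to look at one point of the fibre. The right-hand sides of \eqref{S8} and \eqref{S12} have nonzero derivative for $Z>1$, so $\omega_{1,0}\neq0$. The quotient $\omega_{a,b}/\omega_{1,0}$ is a quadratic form in $(a,b)$ whose coefficients depend only on $\tau$. The form $\omega_{1,0}=\dlog w_0\wedge\dlog w_2$ is translation invariant, so it equals $\dlog w_{-1}\wedge\dlog w_1$. Lemma \ref{lem:param} then gives $\omega_{0,1}=\frac N4\omega_{1,0}$.

Choose a point where $y=-\varepsilon$. By \eqref{values} it lies on none of the torsion sections. Since $\beta(-\varepsilon)$ does not depend on $Z$, at this point we have $\dlog\beta(y)=\alpha\dlog y$, and $\alpha>0$ because $\beta$ is a Blaschke product. The quadratic form is thus divisible by $a+\alpha b$. It must equal $(a+\alpha b)(a+\frac N{4\alpha}b)$, which is positive.
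\end{proof}

\begin{prop}\label{prop:model}
The polynomial $P_{N,a,b}$ is a model of $E_1(N)$. It is monic in $Z$, with coefficients in $\Z[X^{\pm1},Y^{\pm1}]$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:tempered} and \ref{lem:nonzero}, $X$ and $Y$ are algebraically independent and $\C(X,Y,Z)$ is the function field of $E_1(N)$. The geometrically irreducible surfaces \eqref{S8} and \eqref{S12} are defined over $\Q$, and the first claim follows.

For the second we show that $Z$ is integral over $\Z[X^{\pm1},Y^{\pm1}]$. Consider a Krull valuation $|\cdot|$ on $\Q(x,y,Z)$ with $|Z|>1$. By the ultrametric inequality, $|x|<1$ implies $|\beta(x)|<1$, and $|x|>1$ implies $|\beta(x)|>1$. So $|X|=|Y|=1$ would force $|x|=|y|=1$, which contradicts the equation of the surface.
\end{proof}

\section{The Deninger cycle}\label{sec:cycle}

Put $Z_\infty=\cot(\pi/N)^\nu$. This is the value of $Z$ at the cusp $\infty$, namely $3+2\sqrt2$ or $2+\sqrt3$.

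\begin{prop}\label{prop:real}
At a point of $E_1(N)(\C)$ with $|X|=|Y|=1$ and $|Z|>1$, we have $|x|=|y|=1$ and $Z\in(1,Z_\infty)$.
\end{prop}

If $Z$ is real then $\beta$ is a Blaschke product, so $|x|=|y|=1$. If $|x|=|y|=1$, then the equation of the surface puts $Z+1/Z$ in $[-2,6]$, respectively $[-2,4]$. Hence $Z\in(1,Z_\infty]$, and $Z_\infty$ is attained only at a cusp. It therefore suffices to show that no point with $|X|=|Y|=1$ lies on a fibre where $|Z|>1$ and $Z\notin\R$. We fix such a fibre and put
\[
\kappa=\frac{Z+1}{Z-1},\qquad\text{so that }\Re\kappa>0\text{ and }\kappa^2\notin\R.
\]

\subsection{The case $N=8$}
Let $v=(x+1)/(x-1)$ and $v'=(y+1)/(y-1)$. Then $(\beta(x)+1)/(\beta(x)-1)=\kappa v$, and \eqref{S8} becomes
\begin{equation}\label{cayley}
(1-\kappa^2v^2)(1-\kappa^2v'^2)=(\kappa^2-1)^2 .
\end{equation}
Suppose $|X|=|Y|=1$. If $x=1$ then $y=\rho^{\pm1}$ and $|Y|\neq1$. So $v$ is finite, and likewise $v'$.

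Assume that $\varphi=\arg\kappa$ lies in $(0,\pi/2)$; the other sign is symmetric. The numbers $\log|x|$ and $\log|\beta(x)|$ have the signs of $\Re v$ and $\Re(\kappa v)$, so $|X|=1$ implies $\Re v\cdot\Re(\kappa v)\leq0$. This places $-\kappa^2v^2$ in the closed sector $0\leq\arg\leq2\varphi$, and the same holds for $v'$. The left-hand side of \eqref{cayley} then has argument in $[0,4\varphi)$. But $\arg(\kappa^2-1)\in(2\varphi,\pi)$, so the right-hand side has argument in $(4\varphi,2\pi)$. This is a contradiction.

\subsection{The case $N=12$}
Put $\ell_j=\log|w_j|$, a continuous function on the fibre with values in $[-\infty,\infty]$. We have $\ell_{j+6}=-\ell_j$ and $\ell_{j-2}+\ell_{j+2}=\ell_j$.

\begin{lem}\label{lem:disjoint}
The function $\ell_j$ has no zero in common with $\ell_{j+2}$ or with $\ell_{j+3}$.
\end{lem}

\begin{proof}
By translation we may take $j=0$. If $\ell_0=\ell_2=0$ then $|x|=|y|=1$, and $Z$ would be real.

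Next let $p=-\bigl(\frac{w_0-1}{w_0+1}\bigr)^2$ and $p'=-\bigl(\frac{w_3-1}{w_3+1}\bigr)^2$. These functions have degree four and are invariant under $z\mapsto-z$ and $z\mapsto z+\frac12$. So each is a coordinate on the quotient of the fibre by these maps. Translation by $\frac14$ exchanges them, so they satisfy a symmetric relation of degree one in each variable. By \eqref{values}, $(p,p')$ equals $(-4\kappa^2/(1+\kappa^2)^2,\infty)$ at $z=0$ and $(-\kappa^2,-1)$ at $z=\frac16$. This determines the relation: $\kappa^2$ is a root of
\[
R(s)=s(s+1)(s-3)-4(p+p')s-pp'(s+1)^2 .
\]
Suppose $\ell_0=\ell_3=0$. Then $p$ and $p'$ are finite, because $w_3=-1$ forces $w_0=\rho^{\pm2}$ and symmetrically. They are also real and nonnegative, so $R(-1)\geq0\geq R(0)$. The monic cubic $R$ then has a root $\leq-1$ and a root $\geq0$, so all its roots are real. This contradicts $\kappa^2\notin\R$.
\end{proof}

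\begin{lem}\label{lem:circles}
The set $\{\ell_j=0\}$ is the disjoint union of two circles $C_j^+$ and $C_j^-$, along which $w_j$ is unramified. On $C_j^\pm$ the functions $\ell_{j+2}$, $\ell_{j+3}$, $\ell_{j+4}$ all have sign $\pm$.
\end{lem}

\begin{proof}
On this set $\ell_{j+2}=-\ell_{j-2}=\ell_{j+4}$. Split it according to the sign of $\ell_{j+2}$, which does not vanish there. The deck transformation $z\mapsto j/6-z$ of $w_j$ exchanges $w_{j+i}$ and $w_{j-i}$, so it reverses the signs of $\ell_{j+2}$ and $\ell_{j+3}$ on the set. Hence $w_j$ maps each of the two compact parts bijectively onto the unit circle. By Lemma \ref{lem:disjoint}, $\ell_{j+3}$ has constant sign on each part. At $z=(j+3)/12$ we have $(w_j,w_{j+2},w_{j+3})=(-1,0,\rho^2)$, so the signs of $\ell_{j+2}$ and $\ell_{j+3}$ agree.
\end{proof}

Suppose now that $|X|=|Y|=1$ at a point $z_0$. If $b=0$ then all $\ell_j$ of even index vanish at $z_0$, and if $a=0$ then all those of odd index do. Both are excluded by Lemma \ref{lem:disjoint}, so $a,b>0$. At $z_0$ all $\ell_j$ are finite and
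\[
a\ell_j+b(\ell_{j-1}+\ell_{j+1})=0\qquad(j\text{ even}).
\]
Adding two consecutive equations gives $3b\,\ell_{\pm1}=-a(\ell_0+\ell_{\pm2})$. Two of the numbers $\ell_{-2},\ell_2,\ell_6$ are both $\leq0$ or both $\geq0$. After translating $z_0$ by a multiple of $\frac16$, we may therefore assume $\ell_{-2},\ell_2\leq0$. Then $\ell_0<0$ by Lemma \ref{lem:disjoint}, and $z_0$ lies in both of the sets
\[
\mathcal A=\{\ell_{-2}\leq0,\ \ell_2\leq0\},\qquad \mathcal B=\{\ell_{-1}>0,\ \ell_1>0\}.
\]

These sets are stable under $z\mapsto-z$. The boundary of $\mathcal A$ is contained in the union of $C_{-2}^-$ and its image under this map. Since $\ell_1<0$ on $C_{-2}^-$, that boundary does not meet $\mathcal B$. So the connected component $\mathcal B_0$ of $z_0$ in $\mathcal B$ lies in $\mathcal A$, and so does its closure.

The boundary of $\mathcal B_0$ is nonempty and is contained in the union of $C_{-1}^+$ and its image. By symmetry we may assume that it meets $C_{-1}^+$. Near this circle, $w_{-1}$ identifies $\mathcal B$ with a connected annulus $1<|w_{-1}|<1+\epsilon$. The whole circle therefore lies in the closure of $\mathcal B_0$, hence in $\mathcal A$. But at $z=-\frac13$ we have $(w_{-1},w_1,w_2)=(-1,\infty,\rho^{-2})$, so this point is on $C_{-1}^+$ and not in $\mathcal A$. This completes the proof of Proposition \ref{prop:real}.

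\subsection{A Shokurov cycle}
Let $\tau=\frac12+it$ with $t>0$, and put $c_n=\cos(2\pi n/N)$. The product expansion of $T$ and the Fourier series of $\log\cot$ give
\begin{equation}\label{logZ}
\log Z=2\nu\sum_{n\text{ odd}}\frac{c_n}n\tanh(\pi nt).
\end{equation}
Here and below, indices of summation are positive unless stated otherwise. The series converges uniformly in $t$ by Abel's test, so $Z\to1$ as $t\to0$. The Hauptmodul $Z$ is unramified on the upper half-plane, so it increases from $1$ to $Z_\infty$ as $t$ runs over $(0,\infty)$.

On such a fibre, the involution $z\mapsto\bar z+\frac12$ sends $(x,y)$ to $(1/\bar x,1/\bar y)$. The curve \eqref{S8} or \eqref{S12} has geometric genus one and its Newton polygon has one interior point, so it is smooth in $\mathbb G_m^2$. Thus $|x|=|y|=1$ exactly at the fixed points of the involution. These fill the cylinder
\[
\mathcal D=\Bigl\{(\tau,z)=\Bigl(\frac12+it,\ \xi+\frac{it}2\Bigr):t>0,\ \xi\in\R/\Z\Bigr\}.
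\]

Write $P=P_{N,a,b}$. For $(X,Y)\in\T^2$ outside a proper algebraic subset, the roots $Z$ of $P$ correspond bijectively to the points of $E_1(N)$ above $(X,Y)$. By Proposition \ref{prop:real}, the roots with $|Z|>1$ correspond to the points of $\mathcal D$. Since $P$ is monic, its roots vary continuously, so $Z\in(1,Z_\infty]$ on all of $D_P$. This proves condition (3). By Lemma \ref{lem:nonzero}, $\darg X\wedge\darg Y$ has constant sign on $\mathcal D$, and Jensen's formula gives
\begin{equation}\label{jensen}
m(P)=\frac1{4\pi^2}\Bigl|\int_{\mathcal D}\log Z\,\darg X\wedge\darg Y\Bigr|.
\end{equation}

\section{Calculation}\label{sec:calc}

On $\mathcal D$ the product expansion of $T$ gives
\[
\log T(z)=\text{const}-2i\sum_{n\text{ odd}}\frac{\sin(2\pi n\xi)}{n\cosh(\pi nt)}.
\]
With $\gamma_n=c_n(a+2bc_n)$, Lemma \ref{lem:param} shows that, up to additive constants,
\[
\arg X=-4\sum_{n\text{ odd}}\frac{\gamma_n\sin(2\pi n\xi)}{n\cosh(\pi nt)},\qquad
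\arg Y=4\sum_{n\text{ odd}}\frac{\gamma_n\sin(2\pi n\xi+4\pi n/N)}{n\cosh(\pi nt)}.
\]
Integrating over the circle at height $t$, we obtain
\[
A(t):=\frac1{4\pi^2}\oint\arg X\,\darg Y=\frac4\pi\sum_{n\text{ odd}}\frac{\delta(n)}{n\cosh^2(\pi nt)},\qquad\delta(n)=\gamma_n^2\sin\frac{4\pi n}N .
\]
Let $\chi_D$ be the quadratic character of discriminant $D$. For odd $n$ we have $4c_n=\sqrt N\chi_N(n)$, and so
\begin{equation}\label{delta}
\delta=\begin{cases}\frac12(a^2+2b^2)\chi_{-4}+\sqrt2\,ab\,\chi_{-8}&(N=8),\\[3pt]
\frac{3\sqrt3}8(a^2+3b^2)\chi_{-3}+\frac94ab\,\chi_{-4}\chi_{-3}^2&(N=12).\end{cases}
\end{equation}

By Stokes' theorem and Lemma \ref{lem:nonzero}, $A$ is monotone, and it is bounded by $\deg_ZP$. Since $\delta(1)>0$, it decreases to $0$. Integrating \eqref{jensen} by parts and using \eqref{logZ}, we get
\begin{equation}\label{parts}
m(P)=2\pi\nu\sqrt N\int_0^\infty A(t)E(t)\,dt,
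\end{equation}
where, with $u=e^{-2\pi t}$,
\[
E(t)=\sum_n\frac{\chi_N(n)}{4\cosh^2(\pi nt)}=\sum_{n,l}\chi_N(n)(-1)^{l-1}l\,u^{nl}.
\]

\begin{lem}\label{lem:RZ}
We have
\[
m(P)=\frac{32\nu}N\int_0^\infty E(t)\Theta(t)\frac{dt}{t^2},\qquad\Theta(t)=\sum_{j,k\text{ odd}}\delta(j)e^{-\pi jk/(Nt)}.
\]
\end{lem}

\begin{proof}
The Fourier transform of $1/(4\cosh^2\pi s)$ is $s/(2\sinh\pi s)$. Poisson summation for the primitive even character $\chi_N$ gives
\begin{equation}\label{poisson}
E(t)=\frac1{N^{3/2}t^2}\sum_{n}\sum_{k\text{ odd}}\chi_N(n)\,n\,e^{-\pi kn/(Nt)}.
\end{equation}
Expanding $A$ in powers of $u$ turns \eqref{parts} into the absolutely convergent sum
\[
m(P)=\frac{32\nu}N\sum_{l,n}\sum_{j,k\text{ odd}}\delta(j)\chi_N(n)(-1)^{l-1}\frac{ln}j\int_0^\infty\exp\Bigl(-2\pi jlt-\frac{\pi kn}{Nt}\Bigr)\frac{dt}{t^2}.
\]
Following \cite{RZ}, we replace $t$ by $nt/j$ in each term. This removes the factor $n/j$ and exchanges $j$ and $n$ in the exponential. Summing again under the integral sign gives the lemma.
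\end{proof}

Let $\vartheta_2(p)=\sum_{n\in\Z}p^{(n+1/2)^2}$, $\vartheta_3(p)=\sum_{n\in\Z}p^{n^2}$ and $\vartheta_4(p)=\vartheta_3(-p)$. By the classical formulas for representations by binary quadratic forms, the sum $\sum_{j,k\text{ odd}}\chi(j)p^{jk}$ equals
\[
\tfrac14\vartheta_2(p^2)^2,\qquad\tfrac12\vartheta_2(p^4)\vartheta_3(p^2),\qquad\tfrac14\vartheta_2(p)\vartheta_2(p^3),\qquad\tfrac14\bigl(\vartheta_2(p^2)^2+\vartheta_2(p^6)^2\bigr)
\]
for $\chi=\chi_{-4}$, $\chi_{-8}$, $\chi_{-3}$ and $\chi_{-4}\chi_{-3}^2$ respectively. We take $p=e^{-\pi/(Nt)}$ and apply Jacobi's transformations
\[
\vartheta_2(e^{-\pi s})=s^{-1/2}\vartheta_4(e^{-\pi/s}),\qquad\vartheta_3(e^{-\pi s})=s^{-1/2}\vartheta_3(e^{-\pi/s}).
\]
Then Lemma \ref{lem:RZ} and \eqref{delta} give $m(P)=\int_0^\infty F\,dt/t$, where
\begin{equation}\label{F}
F=\begin{cases}
4(a^2+2b^2)\,E\,\vartheta_4(u^2)^2+16ab\,E\,\vartheta_4(u)\vartheta_3(u^2)&(N=8),\\[3pt]
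3(a^2+3b^2)\,E\,\vartheta_4(u^2)\vartheta_4(u^6)+3ab\,E\,\bigl(\vartheta_4(u)^2+3\vartheta_4(u^3)^2\bigr)&(N=12).
\end{cases}
\end{equation}
By \eqref{poisson}, $F$ decays exponentially at $0$ as well as at $\infty$. Its Mellin transform is $(2\pi)^{-s}\Gamma(s)L(F,s)$, so $m(P)=L'(F,0)$.

We now regard series in $u$ as Fourier expansions of modular forms. For $D=-3,-4$ consider the weight $3$ Eisenstein series
\[
H_D=\sum_{n\text{ odd}}\sum_l\chi_D(n)(-1)^{l-1}l^2u^{nl},
\]
of level $12$ and $8$ respectively.

\begin{lem}\label{lem:sturm}
We have
\begin{align*}
N=8:&\quad E\,\vartheta_4(u^2)^2=f_8,&E\,\vartheta_4(u)\vartheta_3(u^2)&=H_{-4},\\
N=12:&\quad E\,\vartheta_4(u^2)\vartheta_4(u^6)=g_{12},&E\,\bigl(\vartheta_4(u)^2+3\vartheta_4(u^3)^2\bigr)&=f_{12}+3H_{-3}.
\end{align*}
\end{lem}

\begin{proof}
We have $E=\mathcal E(u)-4\mathcal E(u^2)$, where $\mathcal E=\sum_{n,l}\chi_N(n)l\,u^{nl}$ lies in $M_2(\Gamma_0(N),\chi_N)$. The weight one forms $\vartheta_4(u)^2$, $\vartheta_4(u)\vartheta_3(u^2)$ and $\vartheta_4(u)\vartheta_4(u^3)$ have levels $8$, $16$, $12$ and characters $\chi_{-4}$, $\chi_{-8}$, $\chi_{-3}$. So the two sides of each identity lie in the same space $M_3(\Gamma_0(2N),\chi)$. By Sturm's bound it suffices to compare coefficients up to $u^N$. The constant terms vanish, and on both sides of the four identities the coefficients of $u,\dots,u^N$ are, in order,
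\begin{gather*}
1,-2,-2,4,0,4;\qquad\qquad 1,-4,8,-16,26,-32;\\
1,-2,1,0,-2,2,-4,8,-3,4,4,-8;\\
4,-12,24,-48,72,-108,152,-192,252,-288,360,-432.\qedhere
\end{gather*}
\end{proof}

Finally,
\[
L(H_D,s)=(1-\chi_D(2)2^{-s})L(\chi_D,s)\,(1-2^{3-s})\zeta(s-2).
\]
From $\zeta'(-2)=-\zeta(3)/(4\pi^2)$, $L(\chi_{-4},0)=\frac12$ and $L(\chi_{-3},0)=\frac13$ we get
\[
L'(H_{-4},0)=\frac{7\zeta(3)}{8\pi^2},\qquad L'(H_{-3},0)=\frac{7\zeta(3)}{6\pi^2}.
\]
Inserting these values and Lemma \ref{lem:sturm} into \eqref{F} completes the proof of Theorem \ref{thm:main}.

\section{Other levels}\label{sec:levels}

We now prove Theorem \ref{thm:levels}.

\subsection{Existence}
Theorem \ref{thm:main} provides models for $N=8$ and $12$, and a model for $N=6$ is given in \cite{BN}. For $N=4$, take $X=T(z)^2$ and $Y=T(z-\frac14)^2$. These are functions on $E_1(4)$ which pull back to the pair $(a,b)=(0,1)$ on $E_1(8)$, so they satisfy (1). Writing $Z_8$ for the Hauptmodul of level $8$, equation \eqref{cayley} reads
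\[
(X-1)^2(Y-1)^2=s\,XY,\qquad s=(Z_8-1)^4/Z_8^2 .
\]
Since $X_1(8)\to X_1(4)$ has degree four, $s$ is a Hauptmodul of level $4$. Its values at the cusps are $0$, $16$ and $\infty$. With $Z=16/s$, the polynomial $Z(X-1)^2(Y-1)^2-16XY$ satisfies all three conditions, the interval in (3) being $(1,\infty)$.

\subsection{Nonexistence}
Let $P$ be a model of $E_1(N)$ satisfying the three conditions. The base of the fibration is the $Z$-line, so $X_1(N)$ has genus zero. This leaves $N\in\{5,7,9,10\}$ to be excluded.

The pair $(X,Y)$ is tempered: the vectors $d(k)$ span $\Q^2$ because the fibres are not rational curves. Moreover $\dlog X\wedge\dlog Y\neq0$, because the family is not constant and so $P$ involves $Z$.

By (3), there are infinitely many real $Z_0$ for which the curve $P(X,Y,Z_0)=0$ meets $\T^2$ in an infinite set. Choose one for which this curve is birational to a smooth fibre $E_0$, and for which $X$ and $Y$ restrict to functions on $E_0$ with orders $d$. The curve is irreducible, so it is stable under $(X,Y)\mapsto(1/\bar X,1/\bar Y)$. This map lifts to an antiholomorphic involution $\sigma$ of $E_0$, which permutes the support of $d$ and satisfies $d\circ\sigma=-d$.

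The map $\sigma$ is affine for the group law. Its linear part preserves the group generated by the differences of points in the support. This group is cyclic of order dividing $N$, so for our four values of $N$ its only automorphisms of square one are $\pm1$. Hence $\sigma$ acts on the support by $k\mapsto c\pm k$. The minus sign is impossible by Lemma \ref{lem:form}. With the plus sign, $c$ has order two and the pair is reciprocal. Theorem \ref{thm:roots} then gives $4\mid N$ or $6\mid N$, a contradiction.

\begin{rem}
The obstruction comes from condition (3), since tempered pairs exist at every level. Following Dokchitser, de Jeu and Zagier \cite{DJZ}, one may take $X$ and $Y$ with divisors $N(\frac1N)-N(0)$ and $N(\frac2N)-N(0)$, normalised by $X(\frac2N)=Y(\frac1N)=1$. For $N=10$, equation \eqref{odd} has the real solution $d(k)=(\cos\frac{\pi k}5,\sin\frac{\pi k}5)$, given by the root system $H_2$. It does not come from a pair of functions because $H_2$ is not crystallographic.
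\end{rem}

\end{document}
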